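\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Parabolic Double Cosets and the Cohomology of Generic Torus Orbit
Closures in Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

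\begin{abstract}
The generic torus orbit closure in a type~A Schubert variety is often singular,
but it has no odd cohomology, and its Betti numbers are generalized Eulerian
numbers. Lee, Masuda and Park asked whether the same holds in a Richardson
variety, and whether the Poincar\'e polynomial there equals the virtual
Poincar\'e polynomial. We answer both questions in the negative. In fact, the
virtual Poincar\'e polynomial can have negative coefficients.

Our examples are Bruhat intervals that are parabolic double cosets. Such an
interval is encoded by a matrix of nonnegative integers. We prove that the two
polynomials agree exactly when the bipartite graph of the matrix is a forest,
and we give a closed formula for the third Betti number. Both results come from
a description of the weight two part of the cohomology in terms of the cycles of
this graph.
\end{abstract}

\section{Introduction}\label{intro}

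Let $v\le w$ be elements of the symmetric group $S_n$ in the Bruhat order, and
let $X^v_w$ be the corresponding Richardson variety of complete flags in
$\mathbb{C}^n$. The diagonal torus acts on $X^v_w$, and the closure $Y^v_w$ of
a general orbit is called the \emph{generic torus orbit closure}. It is
normal~\cite{carrell-kurth}, and it is the projective toric variety of the
\emph{Bruhat interval polytope}~\cite{kodama-williams,tsukerman-williams}
\begin{equation}\label{eq:bip}
Q^v_w:=\conv\{p_u : v\le u\le w\},\qquad p_u:=\sum_{k=1}^n k\,e_{u(k)}\in\RR^n.
\end{equation}
See the survey~\cite{lmp} for this identification. When $[v,w]$ is all of $S_n$,
the polytope is the permutohedron, the variety is smooth, and its Betti numbers
are the Eulerian numbers.

In general $Y^v_w$ is singular, and there are two polynomials to consider. For a
projective variety~$Y$, write $W$ for the weight filtration on its rational
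cohomology. The \emph{Poincar\'e polynomial} and the \emph{virtual Poincar\'e
polynomial} are
\[
P(Y,t):=\sum_k b_k(Y)\,t^k,\qquad
E(Y,t):=\sum_{k,l}(-1)^k\dim\Gr^W_l\HH^k(Y)\;t^l.
\]
For the toric variety of a polytope, $E(Y,t)$ is the sum of $(t^2-1)^{\dim F}$
over the nonempty faces~$F$. The polynomial $P(Y,t)$ is more delicate, and is
not determined by the face lattice~\cite{mcconnell}.

Lee, Masuda, Park and Song~\cite{lmps} showed that the distinction disappears
when $v$ is the identity, that is, for Schubert varieties. In that case both
polynomials equal $A_w(t^2)$, where $A_w$ counts the permutations $u\le w$ by a
generalized ascent statistic. Lee, Masuda and Park then posed the following
problem~\cite[Problem~6.2]{lmp}.

\begin{problem}\label{prob:lmp}
\mbox{}
\begin{enumerate}
\item Is $E(Y^v_w,t)=P(Y^v_w,t)$ for all $v\le w$?
\item Is there a polynomial $A^v_w$, analogous to $A_w$, with
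$P(Y^v_w,t)=A^v_w(t^2)$?
\end{enumerate}
\end{problem}

We show that the answer to both parts is no.

\begin{theorem}\label{thm:answer}
For $v=1324$ and $w=4231$,
\[
P(Y^v_w,t)=1+4t^2+t^3+11t^4+t^6,\qquad E(Y^v_w,t)=1+3t^2+11t^4+t^6.
\]
For $v=15263748$ and $w=48736215$, the coefficient of $t^2$ in $E(Y^v_w,t)$
is~$-1$. As $n$, $v$ and $w$ vary, this coefficient is unbounded below.
\end{theorem}

These intervals belong to a class for which we can say exactly when the two
polynomials agree. A double coset of two Young subgroups of $S_n$ is a Bruhat
interval, and it is encoded by a matrix $M=(m_{ij})$ of nonnegative integers
with sum~$n$ (see \S\ref{notation}). Write $Y_M$ for its toric variety. Let
$\Gamma_M$ be the simple bipartite graph whose vertices are the rows and the
columns of~$M$, with an edge $ij$ whenever $m_{ij}>0$.

\begin{theorem}\label{thm:forest}
The following are equivalent.
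\begin{enumerate}
\item $\Gamma_M$ is a forest.
\item $Y_M$ is smooth.
\item $Y_M$ is paved by affine spaces.
\item $P(Y_M,t)=E(Y_M,t)$.
\item $\HH^k(Y_M)$ is pure of weight $k$ for every~$k$.
\end{enumerate}
\end{theorem}

We also compute the first odd Betti number that can be nonzero. A \emph{tight
rectangle} of $M$ consists of rows $i<i'$ and columns $j<j'$ such that the four
entries $m_{ij},m_{ij'},m_{i'j},m_{i'j'}$ are positive and $m_{il}=m_{i'l}=0$
for $j<l<j'$. Let $\alpha_i$ be the sum of the $i$th row.

\begin{theorem}\label{thm:b3}
We have
\[
b_3(Y_M)=\sum\left(\binom{\alpha_i}{m_{i1}+\dots+m_{ij}}-1\right)
\left(\binom{\alpha_{i'}}{m_{i'1}+\dots+m_{i'j}}-1\right),
\]
where the sum is over the tight rectangles of~$M$.
\end{theorem}

All three theorems come from one calculation. The fan of $Y_M$ records the
outcome of sorting an array of real numbers, first along rows and then along
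columns. If only one column is sorted, the resulting fan is smooth, so the fan
of $Y_M$ is a common refinement of smooth fans, one for each column. These fans
fail to be transverse where a single value is repeated all the way around a
cycle of~$\Gamma_M$. Theorem~\ref{thm:weight2} shows that this failure accounts
for all classes of weight two in $\HH^k(Y_M)$ with $k\ge3$. The locus belonging
to a given cycle is simple enough that its homology can be found by induction.

The paper is arranged as follows. Section~\ref{prelim} sets up notation and
recalls how the cohomology of a toric variety is computed from its fan.
Section~\ref{fan} describes the fan of~$Y_M$. Section~\ref{weight} proves
Theorem~\ref{thm:weight2}, and Section~\ref{locus} studies the locus of a cycle.
Section~\ref{final} deduces the theorems above. We do not determine all the
Betti numbers of $Y_M$ in general, nor do we classify the intervals with $P=E$
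beyond double cosets.

\subsection{Previous work}
The study of generic torus orbit closures in Schubert varieties was begun by Lee
and Masuda~\cite{lee-masuda}. The formula for their Betti numbers
in~\cite{lmps} is proved by means of a retraction sequence of the polytope.
Section~5 of that paper observes that the method applies to $Q^v_w$ whenever a
suitable retraction sequence exists. Gaetz~\cite{gaetz} studied the
one-skeleton of the polytope in the Schubert case and proved a smoothness
criterion conjectured by Lee and Masuda. The interval $[1324,4231]$ has appeared
before, as a Boolean interval whose polytope is not a cube~\cite{lmp-toric}.

That singular projective toric varieties can have odd cohomology is classical;
see McConnell~\cite{mcconnell} for examples in dimension three. The complexes
that we use to compute it go back to Danilov~\cite{danilov}.

\section{Preliminaries}\label{prelim}

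Homology and cohomology have rational coefficients, and $\HH^{\BM}$ denotes
Borel--Moore homology.

\subsection{General notation}\label{notation}

We write $[n]=\{1,\dots,n\}$ and regard $x\in\RR^n$ as a function on~$[n]$. Two
vectors $x,x'$ induce \emph{the same weak order} on $A\subseteq[n]$ if
$x_a-x_b$ and $x'_a-x'_b$ have the same sign ($+$, $-$ or $0$) for all
$a,b\in A$.

Throughout, $M=(m_{ij})$ is an $r\times s$ matrix of nonnegative integers with
sum~$n$ and with no zero row or column. Its row sums are $\alpha_i$ and its
column sums are~$\beta_j$. Cut $[n]$ into consecutive intervals $A_1,\dots,A_r$
of sizes $\alpha_i$, and also into consecutive intervals $B_1,\dots,B_s$ of
sizes~$\beta_j$. Let $S_\alpha$ and $S_\beta$ be the corresponding Young
subgroups. Then
\[
D_M:=\{u\in S_n : |A_i\cap u(B_j)|=m_{ij}\text{ for all }i,j\}
\]
is an $(S_\alpha,S_\beta)$ double coset, and every double coset of Young
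subgroups has this form.

It is well known that $D_M$ is a Bruhat interval $[v,w]$; see for
instance~\cite{bkpst}. Here $v$ is the unique element of $D_M$ such that $v$
increases on each $B_j$ and $v^{-1}$ increases on each $A_i$, and $w$ is the
unique element for which these restrictions all decrease. Indeed, undoing such
inversions one at a time shows that $D_M\subseteq[v,w]$. The reverse inclusion
holds because the numbers $|[a]\cap u([b])|$ are monotone in the Bruhat order.
We put $Q_M:=Q^v_w$ and $Y_M:=Y^v_w$.

Cut each $A_i$ further into consecutive, possibly empty, intervals
$A_{i1},\dots,A_{is}$ of sizes $m_{ij}$, and set $C_j:=\bigcup_iA_{ij}$. For
$x\in\RR^n$, let $\bar x$ be the vector obtained by putting the entries of $x$
in weakly increasing order on each~$A_i$. The map $x\mapsto\bar x$ is
continuous.

\subsection{Coefficient systems on fans}

Let $Q\subset\RR^n$ be a lattice polytope with normal fan~$\Sigma$. By a
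\emph{cone} of $\Sigma$ we always mean a relatively open cone. Thus two vectors
lie in the same cone if, as linear functions, they attain their maximum on the
same face of~$Q$. The codimension of the cone is the dimension of that face.

A \emph{coefficient system} $\cF$ on $\Sigma$ consists of a $\QQ$-vector space
$\cF_\sigma$ for each cone and of maps $\cF_\sigma\to\cF_\tau$, compatible with
composition, for $\tau$ in the closure of~$\sigma$. Orient the cones, and put
\[
C^q(\cF):=\bigoplus_{\codim\sigma=q}\cF_\sigma.
\]
The structure maps, multiplied by the incidence signs, make this a complex. We
write $\HH^q(\cF)$ for its cohomology. Short exact sequences of coefficient
systems give long exact sequences.

If $L\subseteq\RR^n$ is a closed union of cones, let $\QQ_L$ be the system equal
to $\QQ$ on the cones in $L$, with identity maps, and to zero elsewhere. Its
complex is the cellular Borel--Moore complex of~$L$, so
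\begin{equation}\label{eq:bm}
\HH^q(\QQ_L)=\HH^{\BM}_{n-q}(L).
\end{equation}

If $\Sigma$ refines $\Sigma'$, a system $\cF$ on $\Sigma'$ pulls back
to~$\Sigma$. The value of the pullback on $\sigma$ is $\cF_{\sigma'}$, where
$\sigma'$ is the cone of $\Sigma'$ containing~$\sigma$.

\begin{lemma}\label{lem:subdiv}
A coefficient system and its pullback to a refinement have the same cohomology.
\end{lemma}

\begin{proof}
Send an oriented cone $\sigma'$ to the sum of the cones of $\Sigma$ of the same
dimension contained in it, with the induced orientations. This defines a map of
complexes. Filter both complexes by $\dim\sigma'$. On the graded pieces, the map
is the direct sum over $\sigma'$ of $\cF_{\sigma'}$ tensored with the inclusion
of the fundamental cycle into the cellular Borel--Moore complex of the
subdivided cone~$\sigma'$. This is a quasi-isomorphism because $\sigma'$ is an
open cell.
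\end{proof}

\subsection{Weights}

Let $Y$ be the toric variety of~$Q$. Define a coefficient system $\cT$ by
$\cT_\sigma:=\sigma^\perp\subseteq\QQ^n$, with the inclusions as structure maps.
We use the following standard result; see \cite[\S12]{danilov}
and~\cite{totaro}.

\begin{theorem}\label{thm:danilov}
The cohomology of $Y$ has only even weights, and
\[
\Gr^W_{2p}\HH^{p+q}(Y)\cong\HH^q(\Lambda^p\cT).
\]
\end{theorem}

Briefly, the orbit of a cone $\sigma$ of codimension $q$ is a torus whose
compactly supported cohomology in degree $p+q$ is $\Lambda^p\sigma^\perp$, of
weight~$2p$. The complexes $C^\bullet(\Lambda^p\cT)$ form the first page of the
spectral sequence of the orbit stratification, and the later differentials
vanish for reasons of weight.

We record some consequences. The complex for $p=0$ is the cellular cochain
complex of~$Q$, so weight zero occurs only in $\HH^0(Y)$. Also
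$C^q(\Lambda^p\cT)=0$ for $q<p$, so the weights of $\HH^k(Y)$ are at most~$k$.
Hence
\begin{equation}\label{eq:low}
\HH^1(Y)=0,\qquad \HH^2(Y)\cong\HH^1(\cT),\qquad \HH^3(Y)\cong\HH^2(\cT).
\end{equation}
If $Y$ is smooth, then its cohomology is pure, and so
\begin{equation}\label{eq:smooth}
\HH^q(\cT)=0\quad\text{for } q\ne1.
\end{equation}

The next lemma is proved by comparing derivatives at $t=1$. The same device is
used for palindromic polynomials by Carrell and Peterson~\cite{carrell} and by
Brosnan and Chow~\cite{brosnan-chow}.

\begin{lemma}\label{lem:pure}
If $P(Y,t)=E(Y,t)$, then $\HH^k(Y)$ is pure of weight $k$ for every~$k$.
\end{lemma}

\begin{proof}
Since $E(Y,t)$ is a polynomial in $t^2$, the odd cohomology vanishes. Therefore
\[
0=P'(Y,1)-E'(Y,1)=\sum_{l\le k}(k-l)\dim\Gr^W_l\HH^k(Y),
\]
and every term of the sum is nonnegative.
\end{proof}

\section{The fan of a double coset}\label{fan}

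In this section we describe the normal fan $\Sigma_M$ of $Q_M$ and show that it
is smooth when $\Gamma_M$ is a forest.

\begin{proposition}\label{prop:fan}
Let $x\in\RR^n$, and let $\sigma$ be the cone of $\Sigma_M$ containing it.
\begin{enumerate}
\item For $u\in D_M$, the function $x$ attains its maximum on $Q_M$ at $p_u$ if
and only if $x_{u(k)}\le x_{u(l)}$ for all $k<l$ such that
\begin{itemize}
\item[(R)] $u(k)$ and $u(l)$ lie in the same $A_i$, or
\item[(C)] $k$ and $l$ lie in the same $B_j$.
\end{itemize}
\item A vector $x'$ lies in $\sigma$ if and only if $x,x'$ induce the same weak
order on each $A_i$ and $\bar x,\bar x'$ induce the same weak order on
each~$C_j$.
\item There is $\pi\in S_\alpha$ with $x\circ\pi=\bar x$ such that
$\sigma^\perp$ is spanned by the vectors $e_{\pi(a)}-e_{\pi(b)}$, where
$\bar x_a=\bar x_b$ and $a,b$ lie in the same $A_i$ or in the same~$C_j$.
\end{enumerate}
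\end{proposition}

\begin{proof}
We have $\langle x,p_u\rangle=\sum_k k\,x_{u(k)}$. If $k<l$ is a pair of type
(R) or (C), then exchanging $u(k)$ and $u(l)$ gives another element of $D_M$,
and it changes this sum by $(l-k)(x_{u(k)}-x_{u(l)})$. So the inequalities in
(1) are necessary.

Given $u\in D_M$, let $\pi\in S_\alpha$ be the permutation for which
$u^{-1}\pi$ increases on each~$A_i$. Then $u^{-1}\pi(A_{ij})\subseteq B_j$, so
$\pi(C_j)=u(B_j)$. The inequalities (R) say that $x\circ\pi=\bar x$. Given
these, the inequalities (C) say that $(x_{u(k)})_{k\in B_j}$ is the increasing
rearrangement of $(\bar x_a)_{a\in C_j}$. Thus $\langle x,p_u\rangle$ is the
same for all $u$ satisfying the inequalities. Some such $u$ gives the maximum,
so they all do. This proves~(1).

Now fix such a $u$ and its~$\pi$. The cone $\sigma$ consists of the vectors $x'$
that satisfy the inequalities of (1) with equality in exactly the same places
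as~$x$. This gives (3). For the inequalities (R), the condition means that $x$
and $x'$ induce the same weak order on each~$A_i$. In that case
$x'\circ\pi=\bar x'$, and the condition for (C) means that $\bar x$ and
$\bar x'$ induce the same weak order on each~$C_j$. This gives~(2).
\end{proof}

\begin{corollary}\label{cor:smooth}
If $\Gamma_M$ is a forest, then $Y_M$ is smooth.
\end{corollary}

\begin{proof}
Suppose that $\Gamma_M$ has $\epsilon$ edges and $\kappa$ components, so that
$\epsilon=r+s-\kappa$. Fix $u\in D_M$. Among the pairs of type (C), keep the
$n-s$ pairs with $l=k+1$. For each $i$, list the nonempty sets
$u^{-1}(A_i)\cap B_j$ in order of~$j$, and keep the pairs of type (R) that join
the last element of one set to the first element of the next. There are
$\epsilon-r$ of these. The inequalities that we have kept imply all the others.

The pairs kept are the $n-\kappa$ edges of a graph on~$[n]$. In this graph each
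$B_j$ is connected, and $B_j$ is connected to $B_{j'}$ exactly when $j$ and $j'$
lie in the same component of~$\Gamma_M$. So the graph has $\kappa$ components,
and it is a forest. The cone of $Q_M$ at the vertex $p_u$ is generated by the
vectors $e_{u(k)}-e_{u(l)}$ belonging to the edges of this forest, and such
vectors are part of a basis of~$\mathbb{Z}^n$.
\end{proof}

\section{Classes of weight two and cycles of graphs}\label{weight}

Our goal here is to express $\Gr^W_2\HH^*(Y_M)$ through the cycle spaces of
subgraphs of~$\Gamma_M$.

To \emph{split} a column of $M$ is to replace it by adjacent columns, one for
each of its nonzero entries, each containing that entry and zeros elsewhere.
This does not change the nonempty sets~$A_{ij}$. Let $M^0$ be obtained by
splitting every column, and for $1\le j\le s$ let $M^j$ be obtained by splitting
every column except the $j$th.

By Proposition~\ref{prop:fan}, a cone of $\Sigma_{M^0}$ records only the weak
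orders of $x$ on the sets~$A_i$, so $Y_{M^0}$ is a product of permutohedral
varieties. A cone of $\Sigma_{M^j}$ also records the weak order of $\bar x$
on~$C_j$. Thus $\Sigma_M$ refines all these fans. For $0\le j\le s$, let $\cT^j$
be the pullback to $\Sigma_M$ of the system $\sigma\mapsto\sigma^\perp$
on~$\Sigma_{M^j}$. Then $\cT^0\subseteq\cT^j\subseteq\cT$, where $\cT$ is the
corresponding system of $\Sigma_M$ itself.

\begin{definition}
Let $\cK$ be the kernel of the addition map
\begin{equation}\label{eq:add}
\bigoplus_{j=1}^s\cT^j/\cT^0\longrightarrow\cT/\cT^0.
\end{equation}
For $x\in\RR^n$ and $c\in\RR$, let $\Gamma_{x,c}$ be the subgraph of $\Gamma_M$
formed by the edges $ij$ with $c\in\bar x(A_{ij})$ and their endpoints. Let
$\Gamma_x$ be the disjoint union of the graphs $\Gamma_{x,c}$.
\end{definition}

\begin{lemma}\label{lem:stalk}
The map \eqref{eq:add} is surjective. If $x$ lies in the cone $\sigma$, then
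$\cK_\sigma\cong\HH_1(\Gamma_x)$, and $n-\codim\sigma$ is the number of
components of~$\Gamma_x$.
\end{lemma}

\begin{proof}
The space $\QQ^n/\cT^0_\sigma$ has a basis $[i,c]$, indexed by the rows $i$ and
the values $c\in x(A_i)$. Here $[i,c]$ is the class of $e_a$ for any $a\in A_i$
with $x_a=c$. By Proposition~\ref{prop:fan}(3), applied to~$M^j$, the subspace
$\cT^j_\sigma/\cT^0_\sigma$ is spanned by the differences $[i,c]-[i',c]$ for
which $ij$ and $i'j$ are edges of $\Gamma_{x,c}$. By the same statement for~$M$,
these subspaces together span $\cT_\sigma/\cT^0_\sigma$.

So an element of $\cT^j_\sigma/\cT^0_\sigma$ is a sum
$\sum_{i,c}z_{ijc}[i,c]$, where $z_{ijc}$ vanishes unless $ij$ is an edge of
$\Gamma_{x,c}$, and where $\sum_iz_{ijc}=0$ for each~$c$. A family of such
elements adds up to zero exactly when $\sum_jz_{ijc}=0$ for all $i$ and~$c$. If
all edges are oriented from rows to columns, these two sets of equations define
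the $1$-cycles of~$\Gamma_x$.

Finally, send $a\in A_{ij}$ to the edge $ij$ of $\Gamma_{x,\bar x_a}$. This maps
$[n]$ onto the set of edges of~$\Gamma_x$. The pairs $a,b$ in
Proposition~\ref{prop:fan}(3) are those whose edges have a common vertex. Hence
$\dim\sigma^\perp$ is $n$ minus the number of components.
\end{proof}

\begin{theorem}\label{thm:weight2}
For every $k\ge3$, we have $\Gr^W_2\HH^k(Y_M)\cong\HH^k(\cK)$.
\end{theorem}

\begin{proof}
For $0\le j\le s$, at most one column of $M^j$ has more than one nonzero entry,
so its graph is a forest. By Corollary~\ref{cor:smooth}, \eqref{eq:smooth} and
Lemma~\ref{lem:subdiv}, we get $\HH^q(\cT^j)=0$ for $q\ge2$. It follows that
$\HH^q(\cT^j/\cT^0)=0$ for $q\ge2$ as well. For $k\ge3$,
Theorem~\ref{thm:danilov} and two long exact sequences now give
\[
\Gr^W_2\HH^k(Y_M)\cong\HH^{k-1}(\cT)\cong\HH^{k-1}(\cT/\cT^0)\cong\HH^k(\cK).
\qedhere
\]
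\end{proof}

\section{The locus of a cycle}\label{locus}

We now find the contribution of a single cycle to~$\cK$. By a \emph{cycle} of a
graph we mean a connected subgraph in which every vertex has degree two.

\subsection{One row}

For $p,q\ge0$ and $m\ge p+q+1$, let $L(m;p,q)$ be the set of vectors in $\RR^m$
with at most $p$ negative entries and at most $q$ positive entries. It is a
closed union of orthants, of dimension $p+q$. Put
\[
\omega(m;p,q):=\dim\HH^{\BM}_{p+q}(L(m;p,q)).
\]
If $p$ or $q$ is negative, the set is empty and we put $\omega(m;p,q)=0$.

\begin{lemma}\label{lem:row}
For $p,q\ge0$ and $m\ge p+q+1$, the Borel--Moore homology of $L(m;p,q)$ is
concentrated in degree $p+q$, and $\omega(m;p,q)\ge1$. Moreover,
\begin{equation}\label{eq:omega}
\omega(p+q+2;p,q)=\binom{p+q+2}{p+1}-1.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on~$m$. If $m=p+q+1$, then $L(m;p,q)$ is the set of vectors
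whose $(p+1)$st smallest entry is zero. It maps homeomorphically onto
$\RR^m/\RR(1,\dots,1)$, so its homology is $\QQ$ in degree $p+q$.

If $m\ge p+q+2$, the closed subset where the last entry vanishes is
$L(m-1;p,q)$. Its complement is the disjoint union of
$L(m-1;p-1,q)\times\RR_{<0}$ and $L(m-1;p,q-1)\times\RR_{>0}$. By induction, all
three pieces have homology only in degree $p+q$. The long exact sequence shows
that the same is true of $L(m;p,q)$, and that
\[
\omega(m;p,q)=\omega(m-1;p,q)+\omega(m-1;p-1,q)+\omega(m-1;p,q-1).
\]
This gives $\omega(m;p,q)\ge1$. When $m=p+q+2$ the first term on the right
is~$1$, and \eqref{eq:omega} follows from Pascal's rule.
\end{proof}

\subsection{One cycle}

For a cycle $\gamma$ of $\Gamma_M$, set
\[
L_\gamma:=\{x\in\RR^n : \gamma\subseteq\Gamma_{x,c}\text{ for some }c\in\RR\}.
\]
A row $i$ on $\gamma$ meets two edges $ij$ and $ij'$ of~$\gamma$, say with
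$j<j'$. Put
\[
p_i:=m_{i1}+\dots+m_{ij}-1,\qquad q_i:=m_{ij'}+\dots+m_{is}-1,
\]
so that $\alpha_i-p_i-q_i=2+\sum_{j<l<j'}m_{il}$. With $i$ running over the rows
on~$\gamma$, define
\begin{equation}\label{eq:kgamma}
k(\gamma):=\sum_i(\alpha_i-p_i-q_i)-1,\qquad
\omega(\gamma):=\prod_i\omega(\alpha_i;p_i,q_i).
\end{equation}
A cycle passes through at least two rows. Hence $k(\gamma)\ge3$, with equality
exactly when $\gamma$ is the $4$-cycle of a tight rectangle.

\begin{proposition}\label{prop:cycle}
The set $L_\gamma$ is a closed union of cones of $\Sigma_M$, of codimension
$k(\gamma)$. The group $\HH^k(\QQ_{L_\gamma})$ has dimension
$\omega(\gamma)\ge1$ if $k=k(\gamma)$, and it is zero otherwise. There is an
injective map of coefficient systems $\iota_\gamma:\QQ_{L_\gamma}\to\cK$ sending
$1$ to the class of $\gamma\subseteq\Gamma_{x,c}$, for a fixed orientation
of~$\gamma$.
\end{proposition}

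\begin{proof}
For a row $i$ on $\gamma$, with $j<j'$ as above, let $a_i:=\max A_{ij}$ and
$a'_i:=\min A_{ij'}$. Since $\bar x$ is weakly increasing on~$A_i$, both edges
$ij$ and $ij'$ belong to $\Gamma_{x,c}$ if and only if
\begin{equation}\label{eq:tie}
\bar x_{a_i}=\bar x_{a'_i}=c.
\end{equation}
So $c=c(x)$ is unique and depends continuously on $x\in L_\gamma$. Going around
$\gamma$, we see that $L_\gamma$ is defined by equations $\bar x_a=\bar x_b$ in
which $a,b$ lie in a common $A_i$ or a common~$C_j$. It is therefore closed, and
it is a union of cones by Proposition~\ref{prop:fan}(2).

Condition \eqref{eq:tie} says that at most $p_i$ entries of $x$ on $A_i$ are
less than $c$ and at most $q_i$ are greater. Subtracting $c(x)$ from the rows on
$\gamma$ thus gives a homeomorphism
\[
L_\gamma\cong\RR\times\prod_{i\text{ on }\gamma}L(\alpha_i;p_i,q_i)
\times\prod_{i\text{ not on }\gamma}\RR^{\alpha_i}.
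\]
The statements about codimension and cohomology follow from
Lemma~\ref{lem:row}, the K\"unneth formula and~\eqref{eq:bm}.

On each cone in $L_\gamma$, the class of $\gamma$ is a nonzero element of $\cK$
by Lemma~\ref{lem:stalk}. Its components are fixed linear combinations of the
vectors $[i,c(x)]$, so it remains to see that these vectors are compatible with
the structure maps. Let $x\in\sigma\subseteq L_\gamma$, let $x'$ lie in the
closure of~$\sigma$, and choose $\pi\in S_\alpha$ with $x\circ\pi=\bar x$. Then
also $x'\circ\pi=\bar x'$. By \eqref{eq:tie}, both $[i,c(x)]$ and $[i,c(x')]$
are represented by $e_{\pi(a_i)}$, as required.
\end{proof}

\begin{lemma}\label{lem:sum}
The map $\iota:\bigoplus_\gamma\QQ_{L_\gamma}\to\cK$ given by the $\iota_\gamma$
is surjective, and it is bijective on every cone of codimension at most~$4$. If
no edge of $\Gamma_M$ lies on two cycles, then $\iota$ is an isomorphism.
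\end{lemma}

\begin{proof}
Let $x\in\sigma$. Because $c(x)$ is unique, the cycles $\gamma$ with
$\sigma\subseteq L_\gamma$ correspond bijectively to the cycles of~$\Gamma_x$.
Their classes span $\HH_1(\Gamma_x)=\cK_\sigma$, and they are linearly
independent if no two of the cycles have a common edge. This proves the first
and last assertions.

Suppose that two cycles of $\Gamma_x$ have a common edge. The graph $\Gamma_x$
is simple and bipartite, so the component containing them has at least six
edges. We saw in the proof of Lemma~\ref{lem:stalk} that $\Gamma_x$ has at most
$n$ edges, and every component contains an edge. So there are at most $n-5$
components, and $\codim\sigma\ge5$ by Lemma~\ref{lem:stalk}.
\end{proof}

\begin{corollary}\label{cor:cactus}
If no edge of $\Gamma_M$ lies on two cycles, then for $k\ge3$,
\[
\dim\Gr^W_2\HH^k(Y_M)=\sum_{\gamma\,:\,k(\gamma)=k}\omega(\gamma).
\]
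\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:weight2}, Lemma~\ref{lem:sum} and
Proposition~\ref{prop:cycle}.
\end{proof}

\begin{remark}
The matrix
$\left(\begin{smallmatrix}1&k-3&1\\1&0&1\end{smallmatrix}\right)$,
with its middle column omitted if $k=3$, has a single cycle $\gamma$, and
$k(\gamma)=k$ and $\omega(\gamma)=1$. Taking block diagonal sums, we see that
every finitely supported sequence of nonnegative integers occurs as
$(\dim\Gr^W_2\HH^k(Y^v_w))_{k\ge3}$ for some $v\le w$.
\end{remark}

\section{Poincar\'e polynomials}\label{final}

It remains to prove the theorems of the introduction. We begin with the two that
hold for all~$M$.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Corollary~\ref{cor:smooth} shows that (1) implies (2), and the
Bia{\l}ynicki-Birula decomposition~\cite{bb} shows that (2) implies~(3). If (3)
holds, then $P$ and $E$ both count the cells of the paving by dimension, which
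gives~(4). Lemma~\ref{lem:pure} shows that (4) implies~(5).

Suppose now that $\Gamma_M$ is not a forest. Choose a cycle $\gamma$ for which
$k=k(\gamma)$ is as small as possible. By Lemma~\ref{lem:sum} and
Proposition~\ref{prop:cycle}, $\cK$ vanishes on all cones of codimension less
than~$k$. So $C^k(\cK)$ contains no nonzero coboundary, and the injection
$\iota_\gamma$ induces an injection $\HH^k(\QQ_{L_\gamma})\to\HH^k(\cK)$. By
Theorem~\ref{thm:weight2},
\[
\dim\Gr^W_2\HH^k(Y_M)\ge\omega(\gamma)\ge1.
\]
Since $k\ge3$, condition (5) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b3}]
By \eqref{eq:low}, all of $\HH^3(Y_M)$ has weight two, so it is isomorphic to
$\HH^3(\cK)$. This group depends only on the cones of codimension at most~$4$.
By Lemma~\ref{lem:sum} and Proposition~\ref{prop:cycle}, its dimension is the
sum of $\omega(\gamma)$ over the cycles with $k(\gamma)=3$, that is, over the
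tight rectangles. For both rows of a tight rectangle we have
$\alpha_i=p_i+q_i+2$, so \eqref{eq:omega} gives the stated formula.
\end{proof}

For Theorem~\ref{thm:answer} we use the matrices
\[
M(p):=\begin{pmatrix}p&0&1&1&p&0\\0&p&1&1&0&p\end{pmatrix},\qquad p\ge0,
\]
with the four zero columns omitted when $p=0$.

\begin{proposition}\label{prop:family}
Let $Y=Y_{M(p)}$ and $m=2p+2$. Then
\[
b_2(Y)=2^{m+1}-2m,\qquad b_3(Y)=\left(\binom{m}{p+1}-1\right)^2,
\]
and $\Gr^W_2\HH^k(Y)=0$ for $k\ge4$. In particular, the coefficient of $t^2$ in
$E(Y,t)$ is $b_2(Y)-b_3(Y)$.
\end{proposition}

\begin{proof}
The graph of $M=M(p)$ has one cycle, which comes from a tight rectangle. So
Theorem~\ref{thm:b3} and Corollary~\ref{cor:cactus} give everything except the
value of~$b_2$.

The system $\cT$ vanishes on the cones of codimension zero, so
$\HH^0(\cT/\cT^0)=0$. The system $\cK$ vanishes in codimension at most two, so
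$\HH^1(\cK)=\HH^2(\cK)=0$. Since also $\HH^2(\cT^0)=0$, the long exact sequences
used in Theorem~\ref{thm:weight2} give
\[
b_2(Y)=\dim\HH^1(\cT^0)+\sum_j\dim\HH^1(\cT^j/\cT^0).
\]
The permutohedral variety of $S_m$ is smooth of dimension $m-1$, and its fan has
$2^m-2$ rays. Hence the first term is $b_2(Y_{M^0})=2(2^m-m-1)$. A column with
only one nonzero entry has $\cT^j=\cT^0$. For each of the other two columns,
$C_j=\{a,b\}$ with $a\in A_1$ and $b\in A_2$. Then $\cT^j/\cT^0\cong\QQ_L$ with
$L=\{x:\bar x_a=\bar x_b\}$, the generator being
$[1,\bar x_a]-[2,\bar x_b]$. Every line in the direction $\sum_{l\in A_1}e_l$
meets $L$ exactly once, and $L$ projects homeomorphically onto the space
$\RR^{n-1}$ of these lines. By~\eqref{eq:bm}, each of the two columns
contributes~$1$.
\end{proof}

We can now answer Problem~\ref{prob:lmp}.

\begin{proof}[Proof of Theorem~\ref{thm:answer}]
The double coset $D_{M(0)}$ is the interval $[1324,4231]$. It has $16$ elements,
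so the threefold $Y=Y_{M(0)}$ has Euler characteristic~$16$. We have $b_0=b_6=1$
and $b_1=0$, and Proposition~\ref{prop:family} gives $b_2=4$ and $b_3=1$. By
Theorem~\ref{thm:danilov}, $\HH^5(Y)\cong\HH^3(\Lambda^2\cT)$. This is the
cokernel of the map $\bigoplus_F\Lambda^2T_F\to\Lambda^2T_Q$, where $F$ runs
over the facets of $Q=Q_{M(0)}$ and $T_F$, $T_Q$ are the linear spaces parallel
to $F$ and~$Q$. The map is onto, because the normals of the facets span the dual
of~$T_Q$. So $b_5=0$, and the Euler characteristic gives $b_4=11$. The group
$\HH^3(Y)$ has weight two, and the even cohomology is pure by \eqref{eq:low} and
Proposition~\ref{prop:family}. This yields both polynomials.

The double coset $D_{M(1)}$ is the interval $[15263748,48736215]$. Here $b_2=24$
and $b_3=25$, so the coefficient of $t^2$ in $E$ is~$-1$.

Finally, $\binom{2p+2}{p+1}-1\ge2^{p+2}$ for $p\ge2$. Indeed, this holds for
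$p=2$, and the left side at least doubles when $p$ increases by one. So for
$Y_{M(p)}$ with $p\ge2$ we have $b_3\ge2^{m+2}$ and $b_2<2^{m+1}$, and the
coefficient of $t^2$ in $E$ is less than $-2^{m+1}$.
\end{proof}

\begin{remark}
The nonvanishing of $b_3$ for $[1324,4231]$ can be checked directly. The
polytope has $16$ vertices, $28$ edges and $14$ facets, so the complex
$C^\bullet(\cT)$ is $\QQ^{28}\to\QQ^{28}\to\QQ^3$ in degrees $1,2,3$. The last
map is onto, so $b_2-b_3=3$. On the other hand, the polytope is a translate of
the Minkowski sum
\[
\Delta+(-\Delta)+[e_1,e_2]+[e_3,e_4],\qquad \Delta=\conv\{e_1,e_2,e_3,e_4\}.
\]
The support functions of the four summands are linearly independent modulo
linear functions, so $b_2\ge4$.
\end{remark}

\end{document}
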